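\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\begin{document}

\title{Squashability of Actions of Finite Funny Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A40; Secondary 37A15}
\keywords{Infinite measure-preserving, squashable, funny rank, law of large numbers, rational ergodicity}

\begin{abstract}
We prove that ergodic actions of finite funny rank of countable virtually abelian groups are never squashable, and that among finitely generated elementary amenable groups only the virtually abelian ones have this property. We also construct a funny rank-one transformation that is not subsequence weakly rationally ergodic.
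\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $G$ is a countably infinite group and $T=(T_g)_{g\in G}$ is a measure-preserving action of $G$ on a standard, nonatomic, $\sigma$-finite space $(X,\mu)$. A transformation is an action of $\Z$, and null sets are ignored. Suppose that $T$ is ergodic and that $S:X\to X$ is a nonsingular map, not necessarily invertible, commuting with $T$. Then $\mu\circ S^{-1}=c\mu$ for some $c\in(0,\infty]$. The action is \textbf{squashable} if $c\neq1$ for some such $S$. This can happen only when $\mu$ is infinite.

In a squashable system the dynamics does not determine the normalization of the invariant measure. The study of the constants $c$ goes back to Hajian, Ito and Kakutani \cite{HIK72} and was developed by Aaronson \cite{Aa87,Aa97}. Ergodic Maharam extensions \cite{Ma64} are squashable, and so are some real extensions of odometers and rotations \cite{ALV98}. The usual way to exclude squashability is to prove some form of rational ergodicity \cite{Aa77}.

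Bozgan, Sanchez, Silva, Stevens and Wang \cite{BSSSW} proved that rank-one transformations are subsequence weakly rationally ergodic, and hence not squashable. Danilenko \cite{Da16} introduced actions of finite funny rank for arbitrary countable groups. These are approximated by a bounded number of columns whose shapes need not be intervals. He obtained subsequence weak rational ergodicity for transformations of balanced finite rank and for certain classes of funny rank-one actions of abelian groups.\footnote{We follow the introduction of \cite{Da16}. Its abstract says ``balanced finite funny rank''. Theorem \ref{thm:notwre} shows that some restriction on the shapes is needed even for a single column.} These results leave open whether an action of finite funny rank can be squashable. To our knowledge this was unknown even for transformations of funny rank one. We settle the question for all countable abelian groups, and for all finitely generated groups that are elementary amenable or linear.

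The paper has three parts. In the first (Sections \ref{sec:markov} and \ref{sec:cent}) we show that ergodic actions of finite funny rank of virtually abelian groups are not squashable (Corollary \ref{cor:squash}). Nothing is assumed about the shapes of the columns or their relative sizes. More generally, the two marginals of every self-joining agree, and transformations of finite funny rank have a Borel law of large numbers on the sets of finite measure. The main tool is a covering bound, Lemma \ref{lem:reflect}, which plays the role of the covering lemma of \cite{BSSSW} but holds for every shape.

In the second part (Section \ref{sec:wre}) we construct a funny rank-one transformation that is not weakly rationally ergodic along any subsequence. So the first part cannot be obtained by the route taken in \cite{BSSSW,Da16}.

In the third part (Section \ref{sec:nonab}) we construct squashable funny rank-one actions of every group that contains the integer Heisenberg group or a free subsemigroup on two generators. This gives the classification in Corollary \ref{cor:class}.

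\subsection{Rational Ergodicity and Laws of Large Numbers}

Let $T$ be an ergodic transformation. Since $\mu$ is nonatomic, $T$ is conservative. For $0<\mu(A)<\infty$ put $a_N(A)=\mu(A)^{-2}\sum_{j=0}^{N-1}\mu(A\cap T^{-j}A)$. Following \cite{Aa13}, $T$ is \textbf{subsequence weakly rationally ergodic} if there are such a set $A$ and a sequence of integers $N\to\infty$ along which
\begin{equation}\label{eq:wre}
\frac1{a_N(A)}\sum_{j=0}^{N-1}\mu(B\cap T^{-j}B')\longrightarrow\mu(B)\mu(B')
\end{equation}
for all measurable $B,B'\subset A$. A \textbf{law of large numbers on the sets of finite measure} \cite{ALV98} is a function $L:\{0,1\}^{\N}\to[0,\infty]$ such that, whenever $\mu(A)<\infty$,
\[
L\big(1_A(x),1_A(Tx),1_A(T^2x),\dots\big)=\mu(A)\quad\text{for a.e. }x.
\]

\subsection{Actions of Finite Funny Rank}

A \textbf{column} is a pair $(F,E)$, where $F\subset G$ is finite and nonempty, $0<\mu(E)<\infty$, and the sets $T_fE$, $f\in F$, are pairwise disjoint. These sets are the \textbf{levels}, and $F$ is the \textbf{shape}. A \textbf{castle} is a finite family of mutually disjoint columns.

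The action has \textbf{funny rank at most $r$} if there is a sequence of castles, each with at most $r$ columns, with the following property. For every set $A$ of finite measure there are unions $A_n$ of levels of the $n$th castle with $\mu(A\triangle A_n)\to0$. The castles are not required to refine one another. The case $r=1$ is Thouvenot's notion of \textbf{funny rank one} (see \cite{Fe85}). For $G=\Z$ and shapes that are intervals, one recovers the usual rank.

Funny rank one implies ergodicity. Indeed, an invariant set $D$ occupies the same proportion of every level of the $n$th column. If both $D$ and its complement had positive measure, this proportion would have to tend both to $1$ and to $0$.

\subsection{Cutting and Stacking with a Scale}\label{sub:cf}

Our examples use the $(C,F)$-construction of del Junco and Danilenko \cite{dJ98,Da01}, combined with a discrete Maharam extension. Let $\Lambda$ be $\{1\}$ or $2^{\Z}$, with the measure that gives mass $y$ to the point $y$. Let $F_0=\{1_G\}$, and let $F_n,C_n\subset G$, $n\geq1$, be finite sets such that
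\begin{itemize}
\item[(C1)] the sets $F_{n-1}c$, $c\in C_n$, are disjoint subsets of $F_n$;
\item[(C2)] for each $g\in G$ we have $gF_{n-1}C_n\subset F_n$ for all large $n$.
\end{itemize}
Let $p_n$ be a probability on $C_n$ with $\max p_n\leq1/2$, of the form $p_n=\kappa_n\lambda_n$ with $\kappa_n>0$ and $\lambda_n:C_n\to\Lambda$. Put
\[
X_n=F_n\times\prod_{k>n}C_k\times\Lambda .
\]
The measure on $X_n$ is $\kappa_1\cdots\kappa_n$ times the product of counting measure, the $p_k$, and the measure on $\Lambda$. The maps
\[
(f,c_n,c_{n+1},\dots;y)\longmapsto(fc_n,c_{n+1},\dots;\lambda_n(c_n)y)
\]
are measure-preserving embeddings $X_{n-1}\to X_n$. Let $(X,\mu)$ be the resulting increasing union. We let $T_g$ replace the first coordinate $f$ of a point of $X_n$ by $gf$, for any $n$ such that $gf\in F_n$. By (C2) this defines a free measure-preserving action on all of $X$.

Write $[f,y]_n$ for the set of points of $X_n$ with first coordinate $f$ and last coordinate $y$. Its measure is $\kappa_1\cdots\kappa_n\,y$, and finite unions of such sets approximate every set of finite measure. If $\Lambda=\{1\}$, these sets are the levels of a column of shape $F_n$ whenever $1_G\in F_n$, so in that case $T$ has funny rank one. If $\Lambda=2^{\Z}$, the map $S$ that doubles the last coordinate commutes with $T$ and satisfies $\mu(SA)=2\mu(A)$.

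\section{Commuting Markov Operators}\label{sec:markov}

A \textbf{Markov operator} is a positive linear operator $K$ on $L^1(\mu)$ that preserves integrals. It extends to all nonnegative measurable functions by monotone limits. If $K$ commutes with an ergodic action, then $K1$ is invariant, so it is a constant in $(0,\infty]$. In this section we show that finite funny rank forces this constant to be $1$.

We start with one column. The following lemma rests on a fact familiar from the theory of tilings: if a sum $F+B$ in an abelian group is direct, then so is $-F+B$.

\begin{lemma}\label{lem:reflect}
Let $G$ be abelian and let $(F,E)$ be a column with union $W$. For every level $J$,
\begin{equation}\label{eq:cover}
\sum_{f\in F}1_J\circ T_f\leq1 .
\end{equation}
Consequently, $\int_JK1_W\,d\mu\leq\mu(J)$ for every Markov operator $K$ commuting with $T$.
\end{lemma}

\begin{proof}
Write $G$ additively and let $J=T_qE$. For distinct $f,f'\in F$,
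\[
T_{-f}J\cap T_{-f'}J=T_{q-f-f'}\big(T_{f'}E\cap T_fE\big)=\emptyset ,
\]
which is \eqref{eq:cover}. Since $K1_W=\sum_{f\in F}(K1_E)\circ T_{-f}$, we get
\[
\int_JK1_W\,d\mu=\int K1_E\cdot\sum_{f\in F}1_J\circ T_f\,d\mu\leq\int K1_E\,d\mu=\mu(J).\qedhere
\]
\end{proof}

Next we pass from levels to general functions.

\begin{lemma}\label{lem:diag}
Let $G$ be abelian and let $T$ have funny rank at most $r$. Let $W_1^n,\dots,W_r^n$ be the unions of the columns of the $n$th castle, some possibly empty. Let $K$ be a Markov operator commuting with $T$. If $\mu(A)<\infty$ and $g\geq0$ is bounded and integrable, then
\[
\limsup_{n\to\infty}\ \sum_{i=1}^r\int_{W_i^n}g\cdot K1_{A\cap W_i^n}\,d\mu\leq\int g\,d\mu .
\]
\end{lemma}

\begin{proof}
Choose $g_n$, constant on the levels of the $n$th castle and zero outside it, with $0\leq g_n\leq\|g\|_\infty$ and $\|g_n-g\|_1\to0$. With $g_n$ in place of $g$, the sum is at most $\int g_n\,d\mu$ by Lemma \ref{lem:reflect}. The replacement changes the sum by at most $\int|g_n-g|\,K1_A\,d\mu$. This tends to $0$ because $K1_A$ is integrable and $g_n-g\to0$ boundedly in measure.
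\end{proof}

Lemma \ref{lem:diag} says nothing about the mass that $K$ carries from one column to another. We deal with this by applying $K$ repeatedly, so that some column must be visited twice.

\begin{theorem}\label{thm:markov}
Let $G$ be virtually abelian and let $T$ be an ergodic action of finite funny rank. Then $K1=1$ for every Markov operator $K$ commuting with $T$.
\end{theorem}

\begin{proof}
Let $H$ be an abelian subgroup of finite index, with cosets $Ht$. A column $(F,E)$ splits into the columns $(Ft^{-1}\cap H,\,T_tE)$. So the restriction of $T$ to $H$ has funny rank at most some $r$. Let $W_1^n,\dots,W_r^n$ be as in Lemma \ref{lem:diag} for this restriction, and let $W_0^n$ be the complement of their union. That lemma does not require ergodicity.

Let $K1=c$, and suppose first that $1<c\leq\infty$. Fix $N>r(r+1)$. Since $K^k1=c^k$, we may replace $K$ by a power and assume $c>N$.

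We define sets $A_0,\dots,A_r$ of finite measure and bounded functions $g_a\geq0$ supported on $A_a$. Take any $A_0$ of positive finite measure and put $g_0=1_{A_0}/\mu(A_0)$. Suppose $g_a$ is given. As $K1_A\uparrow c$ when $A\uparrow X$, we can choose $A_{a+1}$ so that the set $B_a=\{K1_{A_{a+1}}\geq N\}$ satisfies $\int_{X\setminus B_a}g_a\,d\mu<1/(2r)$. Let $v_a=1/K1_{A_{a+1}}$ on $B_a$ and $v_a=0$ elsewhere. For $\varphi\in L^\infty$ put
\[
Q_a\varphi=v_a\,K(1_{A_{a+1}}\varphi),\qquad g_{a+1}=1_{A_{a+1}}K^*(g_av_a),
\]
where $K^*$ is the adjoint of $K$, acting on $L^\infty$. Then $Q_a$ is positive, and
\begin{equation}\label{eq:Q}
Q_a1=1_{B_a}\leq1,\qquad\int g_a\,Q_a\varphi\,d\mu=\int g_{a+1}\varphi\,d\mu .
\end{equation}
In particular $1/2\leq\int g_a\,d\mu\leq1$ for $0\leq a\leq r$. Since $v_a\leq1/N$, for $a<b$ and $\varphi\geq0$ we also have
\begin{equation}\label{eq:QK}
Q_a\cdots Q_{b-1}\varphi\leq N^{-(b-a)}K^{b-a}(1_{A_b}\varphi).
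\end{equation}

Let $M_i$ denote multiplication by the indicator of $W_i^n$. By \eqref{eq:Q},
\begin{equation}\label{eq:paths}
\frac12\leq\int g_r\,d\mu=\sum_{i_0,\dots,i_r=0}^r\int g_0\cdot M_{i_0}Q_0M_{i_1}Q_1\cdots Q_{r-1}M_{i_r}1\,d\mu .
\end{equation}
All terms are nonnegative. For fixed $a$, those with $i_a=0$ add up to at most $\int_{W_0^n}g_a\,d\mu$, which tends to $0$. In each remaining term the $r+1$ indices lie in $\{1,\dots,r\}$, so $i_a=i_b$ for some $a<b$. By \eqref{eq:Q} and \eqref{eq:QK}, the terms with $i_a=i_b\neq0$ add up to at most
\[
\sum_{i=1}^r\int_{W_i^n}g_a\,Q_a\cdots Q_{b-1}1_{W_i^n}\,d\mu
\leq\frac1N\sum_{i=1}^r\int_{W_i^n}g_a\,K^{b-a}1_{A_b\cap W_i^n}\,d\mu .
\]
By Lemma \ref{lem:diag}, applied to $K^{b-a}$, the upper limit of this is at most $1/N$. Letting $n\to\infty$ in \eqref{eq:paths} gives $1/2\leq r(r+1)/(2N)$, a contradiction.

Thus $c\leq1$ for every commuting Markov operator. For $\varphi\geq0$ in $L^1\cap L^\infty$ we have $\int K^*\varphi\,d\mu=c\int\varphi\,d\mu$. Hence $c^{-1}K^*$ extends from $L^1\cap L^\infty$ to a Markov operator. It commutes with $T$ and takes $1$ to $1/c$. So $1/c\leq1$ as well.
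\end{proof}

\section{The Centralizer and Laws of Large Numbers}\label{sec:cent}

We first restate Theorem \ref{thm:markov} for self-joinings. The joining need not be ergodic, and its second marginal is not assumed to be $\sigma$-finite.

\begin{theorem}\label{thm:join}
Let $G$ be virtually abelian and let $T$ be an ergodic action of finite funny rank. Let $G$ act on a $\sigma$-finite space $(Z,\zeta)$, preserving $\zeta$, and let $\pi_1,\pi_2:Z\to X$ be equivariant maps. If $\zeta\circ\pi_1^{-1}=\mu$ and $\zeta\circ\pi_2^{-1}\ll\mu$, then $\zeta\circ\pi_2^{-1}=\mu$.
\end{theorem}

\begin{proof}
The formula $\int_BKf\,d\mu=\int_{\pi_2^{-1}B}f\circ\pi_1\,d\zeta$ defines a Markov operator commuting with $T$. Hence $\zeta(\pi_2^{-1}B)=\int_BK1\,d\mu=\mu(B)$.
\end{proof}

\begin{corollary}\label{cor:squash}
An ergodic action of finite funny rank of a virtually abelian group is not squashable. In particular, an ergodic Maharam extension of a nonsingular action of such a group never has finite funny rank.
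\end{corollary}

\begin{proof}
Given a nonsingular $S$ commuting with $T$, apply Theorem \ref{thm:join} with $Z=X$, $\pi_1$ the identity and $\pi_2=S$. A Maharam extension commutes with the dilations of its second coordinate, so it is squashable.
\end{proof}

For transformations we can go further and read off the measure of a set from the times at which a single orbit visits it. The link between self-joinings and laws of large numbers is due to Aaronson \cite[\S3.2]{Aa97}. We give the argument in a form that produces a Borel function.

\begin{theorem}\label{thm:lln}
Every ergodic transformation of finite funny rank has a Borel law of large numbers on the sets of finite measure.
\end{theorem}

\begin{proof}
Let $Y\subset\{0,1\}^{\Z}$ consist of the sequences with infinitely many $1$'s in both directions. For $0<\mu(A)<\infty$ let $\pi_A(x)=(1_A(T^jx))_{j\in\Z}$. Then $m_A=\mu\circ\pi_A^{-1}$ is a $\sigma$-finite shift-invariant measure on $Y$. Let $\mathcal W$ be the set of finite words beginning with $1$, and define $\theta_A\in[0,1]^{\mathcal W}$ by $\theta_A(w)=m_A([w])/\mu(A)$.

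We claim that $\theta_A$ determines $\mu(A)$. Suppose $\theta_A=\theta_{A'}$ and put $t=\mu(A)/\mu(A')$. Splitting a cylinder of $Y$ according to the nearest $1$ on its left writes it as a countable disjoint union of shifts of cylinders $[w]$, $w\in\mathcal W$. Therefore $m_A=t\,m_{A'}$. The operator
\[
Kf=\frac{d\big((f\mu)\circ\pi_A^{-1}\big)}{dm_{A'}}\circ\pi_{A'}
\]
is Markov, commutes with $T$, and has $K1=t$. By Theorem \ref{thm:markov}, $t=1$.

The sets of positive finite measure form a Polish space under the distance $\mu(A\triangle A')$, and $A\mapsto\theta_A$ is continuous. So for rational $q>0$, the sets $\{\theta_A:\mu(A)\leq q\}$ and $\{\theta_A:\mu(A)>q\}$ are analytic, and by the claim they are disjoint. By Lusin's separation theorem \cite[14.7]{Ke95}, some Borel set $R_q$ contains the first and misses the second. The function $\ell(\theta)=\inf\{q:\theta\in R_q\}$ is Borel, and $\ell(\theta_A)=\mu(A)$.

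For nonzero $\omega\in\{0,1\}^{\N}$ put
\[
\Theta(\omega)(w)=\limsup_{N\to\infty}\frac{\#\{j<N:w\text{ occurs in }\omega\text{ at }j\}}{\#\{j<N:\omega_j=1\}} .
\]
By Hopf's ratio ergodic theorem, $\Theta$ takes the value $\theta_A$ on the forward itinerary of almost every point. Hence $L=\ell\circ\Theta$, with $L(0,0,\dots)=0$, is as required.
\end{proof}

\section{Funny Rank One without Rational Ergodicity}\label{sec:wre}

With intervals as shapes, one stage of a cutting and stacking construction is finished before the next begins. With general shapes, many stages can be in progress at every time scale. We use this to spread out the distribution of the ergodic sums.

\begin{theorem}\label{thm:notwre}
There is an infinite measure-preserving transformation of funny rank one, whose shapes form a F{\o}lner sequence, that is not subsequence weakly rationally ergodic.
\end{theorem}

\begin{proof}
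Apply Section \ref{sub:cf} with $G=\Z$, $\Lambda=\{1\}$, $p_n$ uniform, and
\[
C_n=\{0,\,10^{2n},\,10^{4n+1}\},\qquad F_n=[-n^2,n^2]+C_1+\dots+C_n .
\]
The exponents $2n$ and $4n+1$ are all distinct. So a finite sum $\sum_k(c_k'-c_k)$, with $c_k,c_k'\in C_k$, is a combination of distinct powers of $10$ with coefficients $\pm1$. If $10^i$ is the largest power present, the absolute value of the sum lies between $\frac89\cdot10^i$ and $\frac{10}9\cdot10^i$. This gives (C1), since $\frac89\cdot10^{2n}>2n^2$, and (C2) is clear. Thus $T$ has funny rank one. The sets $F_n$ are unions of intervals of length $2n^2+1$, so they form a F{\o}lner sequence.

Put $\Sigma_N^A=\sum_{|j|<N}1_A\circ T^j$. We claim that for $0<\mu(A)<\infty$, any positive numbers $t_N$ and any $M>1$,
\begin{equation}\label{eq:spread}
\mu\{x\in A:t_N\leq\Sigma_N^A(x)\leq Mt_N\}\longrightarrow0 .
\end{equation}

Take first $A=X_0=\prod_kC_k$. The return times of $x=(c_k)$ to $X_0$ correspond bijectively to the sequences $(c_k')$ that eventually agree with $x$, the return time being $\sum_k(c_k'-c_k)$. Let $R_s(x)$ count the return times that involve no power above $10^s$. Then $R_s=\prod_k\rho_k$, where
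\[
\rho_k=\begin{cases}
3&\text{if }4k+1\leq s,\\
2&\text{if }2k\leq s<4k+1\text{ and }c_k\neq10^{4k+1},\\
1&\text{otherwise.}
\end{cases}
\]
Passing from $s$ to $s+1$ changes at most one factor, so $R_{s+1}\leq3R_s$. If $10^s\leq N<10^{s+1}$, then $R_{s-1}\leq\Sigma_N^{X_0}\leq R_{s+1}$, and so $\Sigma_N^{X_0}$ is within a factor $3$ of $R_s$. Up to an additive constant, $\log_2R_s$ is binomial with success probability $2/3$ and $\#\{k:2k\leq s<4k+1\}$ trials. The number of trials tends to infinity, so the largest atom of this distribution tends to $0$. This proves \eqref{eq:spread} for $X_0$.

For general $A$, Hopf's theorem for $T$ and $T^{-1}$ gives, for each fixed $j$,
\[
\Sigma_N^A(T^jx)\big/\Sigma_N^{X_0}(x)\longrightarrow\mu(A)\quad\text{for a.e. }x.
\]
So the part of the set in \eqref{eq:spread} that lies in $T^jX_0$ has measure tending to $0$. Finitely many translates of $X_0$ cover $A$ up to arbitrarily small measure, and the claim follows.

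Now let $\varphi_N=\Sigma_N^A/(2a_N(A))$. Since $\int_A\varphi_N\,d\mu\leq\mu(A)^2$, Markov's inequality and \eqref{eq:spread} show that $\varphi_N\to0$ in measure on $A$. Suppose that \eqref{eq:wre} holds along some sequence. Applying it to the pairs $(B,A)$ and $(A,B)$, and using $a_N(A)\to\infty$, we find that $\int_B\varphi_N\,d\mu\to\mu(A)\mu(B)$ along that sequence for every $B\subset A$. By the Vitali--Hahn--Saks theorem these $\varphi_N$ are uniformly integrable on $A$. Hence $\int_A\varphi_N\,d\mu\to0$, a contradiction.

Finally, $\mu$ is infinite, since otherwise \eqref{eq:wre} would hold with $A=X$.
\end{proof}

\section{Squashable Actions of Nonabelian Groups}\label{sec:nonab}

In this section we show that Corollary \ref{cor:squash} fails already for nilpotent groups of class two. Each stage of the construction uses a finite configuration of the following kind.

An \textbf{$(m,\varepsilon)$-ladder} in $G$ consists of finite sets $B\subset C\subset G$ and $D_0,\dots,D_m\subset G$, an integer $J$, and a probability $p$ on $C$. We require that $0<p\leq1/2$, that all ratios $p(c)/p(c')$ lie in $2^{\Z}$, and that for every $j$:
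\begin{itemize}
\item[(L1)] the map $(d,b)\mapsto db$ is injective on $D_j\times B$;
\item[(L2)] if $d\in D_j$, $b\in B$ and $db\in C$, then $p(db)=2^{-J-j}p(b)$;
\item[(L3)] $D_jB\cap D_{j'}B\subset C$ for $j'\neq j$;
\item[(L4)] $p(C\cap D_jB)>1-\varepsilon$ and $|D_j|\,p(B)\leq2^{J+j}$.
\end{itemize}
Thus one set of centers $B$ nearly tiles $C$ with each of the shapes $D_j$, and the shapes rescale $p$ by different factors. Put $C^+=C\cup\bigcup_jD_jB$. For finite $V\subset G$, the ladder is \textbf{$V$-separated} if $w(w')^{-1}\notin V$ for all distinct $w,w'\in C^+$.

\subsection{Existence of Ladders}

\begin{lemma}\label{lem:free}
If $G$ contains a free subsemigroup on two generators, then it contains a $V$-separated $(m,\varepsilon)$-ladder for all $V$, $m$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $P\subset G$ be the free semigroup on $s,t$, with word length $|\cdot|$. Choose $h\in P$ such that, for each $k\in V$, either $kh\in P$ or $khw\notin P$ for all $w\in P\cup\{1_G\}$. Both alternatives persist when $h$ is extended on the right, so $h$ is obtained by extending a word once for each $k$. Let $\Delta\geq0$ be an integer bounding $\big||kh|-|h|\big|$ for those $k\in V$ with $kh\in P$. The words $u=hs^{\Delta}s$ and $v=hs^{\Delta}t$ are distinct and have the same length $\ell>\Delta$, so they generate a free semigroup.

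Fix an integer $L>\max(m,m/\varepsilon)$. Let $P_i$ be the set of the $2^i$ products of $i$ factors from $\{u,v\}$. Put
\[
C=P_1\cup\dots\cup P_L,\qquad B=P_1\cup\dots\cup P_{L-m},\qquad D_j=P_j,\qquad J=0,
\]
and let $p=2^{-i}/L$ on $P_i$. Then $C^+=C$ and (L1)--(L3) hold. Also $p(D_jB)=p(B)=1-m/L$, which gives (L4).

Suppose $w=kw'$ with $w,w'\in C$ and $k\in V$. Write $w'=hw''$. Then $khw''\in P$, so $kh\in P$, and $|w|-|w'|=|kh|-|h|$. This is a multiple of $\ell$ of absolute value at most $\Delta$, so it is $0$. Now $kh$ and $h$ are prefixes of $w$ of the same length. Hence $k=1_G$ and $w=w'$.
\end{proof}

The integer Heisenberg group is $\Z^3$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
For this group we define $B$ by a checksum, as in the codes of Varshamov and Tenengolts \cite{VT65}. Noncommutativity lets the checksum record the rank of a new symbol $1$ among the other $1$'s, instead of its position.

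\begin{lemma}\label{lem:heis}
If $G$ contains the integer Heisenberg group, then it contains a $V$-separated $(m,\varepsilon)$-ladder for all $V$, $m$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $J\geq1$ with $2^{-J}<\varepsilon/2$. Let $n\geq2$ and let $L$ be a multiple of $n$; both are chosen below. Partition $\{1,\dots,d\}$ into blocks $I_0,\dots,I_m$ with $|I_j|=2^{J+j}n$. We first work in the group $\Gamma=\Z^d\times\Z^{d\times d}$ with
\[
(x,z)(x',z')=(x+x',\,z+z'+x\otimes x'),\qquad(x\otimes x')_{ik}=x_ix_k' .
\]

Let $C=\{0,1\}^d\times\{0,\dots,L-1\}^{d\times d}$. Under $p$, let all coordinates be independent, with each $z_{ik}$ uniform and
\[
p(x_i=1)=2^{-J-j}\,p(x_i=0)\qquad(i\in I_j).
\]
For $x\in\{0,1\}^d$, let $|x|_j$ be the number of $1$'s in $I_j$, and call $x$ \emph{sparse} if $|x|_j<n$ for all $j$. For $i\in I_j$, let $\rho_i(x)$ be the number of $k\in I_j$ with $k<i$ and $x_k=1$. Define
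\[
\chi(z)=\sum_{j=0}^m\ \sum_{i,k\in I_j,\ k<i}z_{ik}\pmod n .
\]
Under $p$, this is uniform on $\Z/n\Z$ and independent of $x$. Let $B$ be the set of $(x,z)\in C$ such that $x$ is sparse, $\chi(z)=0$, and all $z_{ik}\leq L-2$. Let $D_j=\{\gamma_i:i\in I_j\}$, where $\gamma_i=(e_i,0)$. For $(x,z)\in B$,
\begin{equation}\label{eq:move}
\gamma_i(x,z)=(x+e_i,\,z+e_i\otimes x),\qquad\chi(z+e_i\otimes x)\equiv\rho_i(x).
\end{equation}

This element lies in $C$ exactly when $x_i=0$, and then (L2) holds. Otherwise $i$ is the only place where $x+e_i$ has the entry $2$, which gives (L3).

For (L1), suppose $\gamma_i(x,z)=\gamma_{i'}(x',z')$, with $i<i'$ in $I_j$ and both points in $B$. Then $x$ and $x'$ agree below $i$, and $x'_i=1$. So $0\leq\rho_i(x)<\rho_{i'}(x')<n$. This contradicts \eqref{eq:move}.

For (L4), we have $p(B)\leq1/n$, and so $|D_j|\,p(B)\leq2^{J+j}$. Next let $(x,z)\in C$, where $x$ is sparse, $1\leq z_{ik}\leq L-2$ for all $i,k$, and $\chi(z)\in\{0,\dots,|x|_j-1\}$. There is $i\in I_j$ with $x_i=1$ and $\rho_i(x)\equiv\chi(z)$. Then
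\[
\gamma_i^{-1}(x,z)=\big(x-e_i,\,z-e_i\otimes(x-e_i)\big)\in B .
\]
Therefore
\[
p(C\cap D_jB)\geq\int_{\{x\text{ sparse}\}}\frac{|x|_j}{n}\,dp-\frac{2d^2}{L}.
\]
As $n\to\infty$, each $|x|_j/n$ tends in probability to $(1+2^{-J-j})^{-1}$, which lies in $(1-\varepsilon/2,1)$. In particular $x$ is sparse with probability tending to $1$. Choosing first $n$ and then $L$ large gives (L4).

It remains to move the ladder into $G$. For $N\in\N$, the map
\[
\pi_N(x,z)=\Big(\sum_ix_iN^i,\ \sum_kx_kN^{dk},\ \sum_{i,k}z_{ik}N^{i+dk}\Big)
\]
is a homomorphism from $\Gamma$ to the Heisenberg group. The exponents $i+dk$ are distinct. So for $\gamma\neq1_\Gamma$ some coordinate of $\pi_N(\gamma)$ is a nonconstant polynomial in $N$, and $\pi_N(\gamma)$ eventually leaves every finite set. For large $N$, the map $\pi_N$ is thus injective on $C^+\cup\bigcup_jD_j$, and it carries the ladder to a $V$-separated ladder.
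\end{proof}

\subsection{Construction of the Actions}

\begin{theorem}\label{thm:nonab}
Suppose that $G$ contains the integer Heisenberg group or a free subsemigroup on two generators. Then $G$ has a free, ergodic, squashable action of funny rank one. If $G$ is amenable, the shapes can be chosen to form a F{\o}lner sequence.
\end{theorem}

\begin{proof}
We use Section \ref{sub:cf} with $\Lambda=2^{\Z}$. Enumerate $G=\{g_1,g_2,\dots\}$ with $g_1=1_G$. Given the first $n-1$ stages, put
\[
M=M_n=n+\sum_{k<n}\max|\log_2\lambda_k| .
\]
By Lemmas \ref{lem:free} and \ref{lem:heis} there is an $F_{n-1}^{-1}F_{n-1}$-separated $(2M,\frac1{n+1})$-ladder. Set $C_n=C$ and $p_n=p$, and write $p_n=\kappa_n\lambda_n$ with $\lambda_n$ taking values in $2^{\Z}$. Let $F_n$ be a finite set containing $1_G$ and $\{g_1,\dots,g_n\}F_{n-1}C^+$. Then (C1) and (C2) hold. We obtain a free action that commutes with a map doubling the measure. It suffices to show that it has funny rank one, since this also gives ergodicity.

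At stage $n$ let
\[
E_n=\bigcup_{b\in B}\big[b,\ 2^{-J-M}\lambda_n(b)\big]_n ,
\]
and consider the sets $T_{fd}E_n$ with $f\in F_{n-1}$, $0\leq j\leq2M$ and $d\in D_j$. Suppose that those indexed by $(f,j,d)$ and $(f',j',d')$ meet. Then there are $b,b'\in B$ with $fdb=f'd'b'$ and $p(b)=p(b')$. Separation gives $f=f'$ and $db=d'b'$. By (L3) and (L2) we get $j=j'$, and by (L1) we get $d=d'$. So these sets are the levels of a column.

Fix $f$ and $j$, and put
\[
U=\bigcup_{d\in D_j}T_{fd}E_n,\qquad Z=[f,2^{j-M}]_{n-1}.
\]
The set $Z$ is the disjoint union of the sets $[fc,2^{j-M}\lambda_n(c)]_n$, $c\in C$, whose relative measures are $p(c)$. If $c=db$ with $d\in D_j$ and $b\in B$, then $2^{j-M}\lambda_n(c)=2^{-J-M}\lambda_n(b)$ by (L2), so the corresponding set lies in $U$. By (L4), we have $\mu(U\cap Z)>(1-\frac1{n+1})\mu(Z)$ and
\[
\mu(U)=\kappa_1\cdots\kappa_{n-1}\,2^{-J-M}\,|D_j|\,p(B)\leq\mu(Z).
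\]
Hence $\mu(U\triangle Z)<2\mu(Z)/(n+1)$.

By the choice of $M_n$, any fixed set $[f,y]_k$ is, for all large $n$, a disjoint union of sets $Z$ of this form. It is therefore approximated by unions of levels with relative error tending to $0$. So the action has funny rank one.

If $G$ is amenable, choose the $F_n$ to be a left F{\o}lner sequence. The $n$th shape is a disjoint union of right translates of $F_{n-1}$, so the shapes form a left F{\o}lner sequence too.
\end{proof}

\begin{corollary}\label{cor:class}
Let $G$ be an infinite finitely generated group that is elementary amenable or linear. The following are equivalent:
\begin{enumerate}
\item $G$ has a squashable action of funny rank one;
\item $G$ has a squashable ergodic action of finite funny rank;
\item $G$ is not virtually abelian.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{cor:squash}. Assume (3). A finitely generated linear group is virtually solvable or contains a nonabelian free group \cite{Ti72}. A finitely generated elementary amenable group is virtually nilpotent or contains a free subsemigroup on two generators \cite{Ch80}. By Theorem \ref{thm:nonab}, we may therefore assume that $G$ is virtually nilpotent.

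Then $G$ has a torsion-free nilpotent subgroup of finite index, which is nonabelian by (3). In this subgroup take $a$ in the second center but not in the center, and $b$ with $c=[a,b]\neq1_G$. The element $c$ is central there and has infinite order. If $a^ib^jc^k=1_G$, taking commutators with $a$ and $b$ gives $i=j=0$, and then $k=0$. So $a$ and $b$ generate a copy of the integer Heisenberg group, and Theorem \ref{thm:nonab} gives (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa77} J. Aaronson, \emph{Rational ergodicity and a metric invariant for Markov shifts}, Israel J. Math. 27 (1977), 93--123.

\bibitem{Aa87} J. Aaronson, \emph{The intrinsic normalising constants of transformations preserving infinite measures}, J. Analyse Math. 49 (1987), 239--270.

\bibitem{Aa97} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

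\bibitem{Aa13} J. Aaronson, \emph{Rational weak mixing in infinite measure spaces}, Ergodic Theory Dynam. Systems 33 (2013); arXiv:1105.3541.

\bibitem{ALV98} J. Aaronson, M. Lema\'nczyk and D. Voln\'y, \emph{A salad of cocycles}, arXiv:math/0408166; abridged as \emph{A cut salad of cocycles}, Fund. Math. 157 (1998), 99--119.

\bibitem{BSSSW} F. Bozgan, A. Sanchez, C. E. Silva, D. Stevens and J. Wang, \emph{Subsequence rational ergodicity of rank-one transformations}, arXiv:1310.5084.

\bibitem{Ch80} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem{Da01} A. I. Danilenko, \emph{Funny rank-one weak mixing for nonsingular Abelian actions}, Israel J. Math. 121 (2001), 29--54.

\bibitem{Da16} A. I. Danilenko, \emph{Actions of finite rank: weak rational ergodicity and partial rigidity}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1403.2012.

\bibitem{dJ98} A. del Junco, \emph{A simple map with no prime factors}, Israel J. Math. 104 (1998), 301--320.

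\bibitem{Fe85} S. Ferenczi, \emph{Syst\`emes de rang un gauche}, Ann. Inst. H. Poincar\'e Probab. Statist. 21 (1985), 177--186.

\bibitem{HIK72} A. Hajian, Y. Ito and S. Kakutani, \emph{Invariant measures and orbits of dissipative transformations}, Adv. Math. 9 (1972), 52--65.

\bibitem{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{Ma64} D. Maharam, \emph{Incompressible transformations}, Fund. Math. 56 (1964), 35--50.

\bibitem{Ti72} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem{VT65} R. R. Varshamov and G. M. Tenengolts, \emph{Codes which correct single asymmetric errors}, Avtomat. i Telemekh. 26 (1965), 288--292.

\end{thebibliography}

\end{document}
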